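# Exit maps, harmonic measures and word problems for two-way quantum automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the running time of two-way finite automata with quantum and classical states by viewing them as open quantum walks on their input tape. We prove that the word problem of a finitely generated group can be recognized with bounded error in polynomial expected time if and only if the group is virtually abelian. This completes a classification left open by Remscrim. The missing case was the Heisenberg group, for which we show that exponential time is necessary. We also show that neither balanced parentheses nor $\{a^nb^{n^2}\}$ can be recognized in polynomial time, which answers two questions of Ambainis and Watrous. The proofs rest on the asymptotics of exit maps from long intervals, and on a continuity theorem for harmonic measures.

## 1. Introduction

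Two-way finite automata with quantum and classical states (2QCFA) were introduced by Ambainis and Watrous in [2]. They are two-way automata equipped with a quantum register of fixed size, and they model quantum computation in constant space. In this model a quantum advantage can be proved unconditionally. With bounded error and in polynomial expected time, a probabilistic two-way automaton recognizes only regular languages [7], whereas a 2QCFA recognizes $\{a^nb^n\}$ [2]. Much less is known about what a 2QCFA cannot do in polynomial time, and we address two questions on this subject. Recognition always means recognition with bounded error, and $\bar\tau(N)$ is the largest expected running time on inputs of length at most $N$.

The first question concerns the word problem $W_G$ of a finitely generated group $G$, that is, the set of words in the generators and their inverses that represent the identity. Remscrim proved in [14, 15] that
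$$
G\text{ virtually abelian}\ \Rightarrow\ W_G\text{ recognizable in polynomial time}\ \Rightarrow\ G\text{ virtually nilpotent},\tag{1}
$$
and left the exact classification open. The second implication comes from his general bound
$$
\bar\tau(N)=\Omega\big(D_L(N)^a\big),\tag{2}
$$
where $a>0$ depends on the automaton recognizing $L$. Here $D_L(N)$ is the largest number of prefixes that are pairwise distinguished by $L$ within length $N$. For virtually nilpotent groups $D_L$ grows polynomially, so (2) cannot exclude polynomial time. To our knowledge, all superpolynomial lower bounds for this model, including the recent ones in [16], require $D_L$ to be superpolynomial.

The second question closes the article [2]. It asks whether any of the following languages can be recognized by a 2QCFA, and if so whether polynomial time suffices:
$$
L_{\rm middle}=\{xay: x,y\in\{a,b\}^*,\ |x|=|y|\},\qquad L_{\rm balanced}=\{\text{balanced strings of parentheses}\},
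$$
$$
L_{\rm square}=\{a^nb^{n^2}\},\qquad L_{\rm power}=\{a^nb^{2^n}\}.
$$
The bound (2) excludes polynomial time for $L_{\rm middle}$. For the other three languages $D_L$ is polynomially bounded.

In this article we prove that the first implication in (1) is an equivalence. More precisely, we obtain
$$
\bar\tau(N)\ge e^{cN}\quad\text{for the Heisenberg group and for }L_{\rm balanced},\qquad \bar\tau(N)\ge e^{c\sqrt N}\quad\text{for }L_{\rm square}.\tag{3}
$$
These bounds allow two-sided error and arbitrary complex amplitudes. We do not decide the case of $L_{\rm power}$.

Our starting point is the approach of Bardet, Bernard and Pautrat [3] to open quantum walks. They encode passages and exits by completely positive maps, relate these maps by cutting paths at return times, and identify exit probabilities with harmonic operators. We use these ideas twice. In space, they replace a long periodic factor of the input by a single exit channel. In time, they let us skip from one rare event to the next without changing the harmonic operators.

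The plan is the following. Section 2 fixes the notation. Section 3 proves a continuity theorem for harmonic measures, and Section 4 describes the exit maps of a homogeneous walk from a long interval. Section 5 combines the two into a general lower bound, from which (3) and the classification follow. Section 6 contains examples showing the role of our assumptions. Sections 3 to 5 each state their main result before the intermediate ones. Apart from the short deductions of Section 5, proofs are collected in the Appendix.

## 2. Two-way quantum automata: definitions and notation

We use the model of [15], which contains that of [2]. A 2QCFA has finitely many classical states, a finite-dimensional quantum register, and a read-only tape holding the input between two end-markers. The head starts on the left end-marker. At each step, the classical state and the scanned symbol select a quantum instrument, which is applied to the register. The outcome determines the next classical state and a move of the head in $\{-1,0,1\}$. The computation halts in an accepting or a rejecting state.

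We write $p(w)$ for the acceptance probability and $\tau(w)\in[0,\infty]$ for the expected running time on $w$. The automaton recognizes $L$ if, for some $\delta_0>0$, one has $p\ge\frac12+\delta_0$ on $L$ and $p\le\frac12-\delta_0$ outside $L$. Let $\mathfrak h$ be the tensor product of the register with the space spanned by the non-halting classical states. The automaton is then an open quantum walk on the tape, with internal space $\mathfrak h$ and completely positive (CP) transition maps.

All Hilbert spaces are finite-dimensional. A *channel* is a trace-preserving CP map. Maps carry the norm induced by the trace norm, so that channels have norm one.

For a CP map $\Psi(\rho)=\sum_iK_i\rho K_i^*$, the Choi matrix $J(\Psi)=\sum_i|K_i\rangle\langle K_i|$ acts on the Hilbert–Schmidt space. Its range is the *Kraus span* $\mathcal K(\Psi)=\operatorname{span}\{K_i\}$. For CP maps one has
$$
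\mathcal K(\Psi+\Psi')=\mathcal K(\Psi)+\mathcal K(\Psi'),\qquad \mathcal K(\Psi\Psi')=\operatorname{span}\mathcal K(\Psi)\mathcal K(\Psi').\tag{4}
$$
The map $J$ extends linearly to all maps. A Hermiticity-preserving map $\Psi$ is *carried by* a subspace $V$ if $\operatorname{Ran}J(\Psi)\subset V$. Among the maps carried by $V$, the CP maps with Kraus span $V$ form an open set.

The *ergodic projection* of a channel $A$ is $P_A=\lim_t\frac1t\sum_{s<t}A^s$. It projects onto $\operatorname{Ker}(\mathrm{Id}-A)$ along $\operatorname{Ran}(\mathrm{Id}-A)$. An *enclosure* is a subspace invariant under $\mathcal K(A)$. We use three known facts.

**(F1)** The spectral radius of a positive map is an eigenvalue, with a positive semidefinite eigenvector [8].

**(F2)** Let $\mathcal R$ be the sum of the minimal nonzero enclosures of a channel. Then $\mathcal R$ is the support of an invariant state, and it supports every fixed point. The space of fixed points has the same dimension as the commutant of the $*$-algebra generated by the restrictions of the Kraus operators to $\mathcal R$. See [4, 5] and [18, Chapter 6].

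**(F3)** Let $\Pi$ be the spectral projection of a channel $F$ for its eigenvalues of modulus one. Then $\Pi$ is CP. There are an orthogonal decomposition $\mathfrak h=\mathfrak h_0\oplus\bigoplus_\gamma\mathbb C^{m_\gamma}\otimes\mathfrak h_\gamma$ and states $\omega_\gamma$ such that
$$
\operatorname{Ran}\Pi=0\oplus\bigoplus_\gamma M_{m_\gamma}(\mathbb C)\otimes\omega_\gamma .
$$
On this space $F$ acts by a permutation of the blocks and by unitary conjugations of the factors $M_{m_\gamma}(\mathbb C)$ [19, Theorem 8]. The same holds for trace non-increasing CP maps, as one sees by sending the lost trace to an additional one-dimensional absorbing block.

Finally, suppose that a channel $\Phi$ fixes a pure state $E$. Then $\Phi^*(E)\ge E$, so the operators $\Phi^{*t}(E)$ increase to $H_\Phi=P_\Phi^*(E)$. The probability of absorption in $E$ from a state $\rho$ is $\operatorname{Tr}(\rho H_\Phi)$. Following [3, Section 6.3], we call $H_\Phi$ the *harmonic measure* of $E$. It is the least operator $H\ge E$ that is harmonic, meaning $\Phi^*(H)=H$. Indeed, any such operator satisfies $H=\Phi^{*t}(H)\ge\Phi^{*t}(E)$. Consequently:

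**(F4)** Two channels that fix $E$ and have the same harmonic operators have the same harmonic measure.

## 3. Harmonic measures for singularly perturbed channels

We consider channels depending on a point $(\varepsilon,y,z)$ of
$$
X=[0,\varepsilon_0]\times Y\times Z,
$$
where $Y$ and $Z$ are closed balls with nonempty interior in Euclidean spaces, possibly of dimension zero. In our application $\varepsilon$ is an inverse length, $y$ records ratios of lengths, and $z$ records phases. *Analytic* means real-analytic in a neighbourhood of $X$. To *shrink* $X$ is to decrease $\varepsilon_0$ and to replace $Z$ by a smaller ball, not necessarily concentric. The set $Y$ is never changed.

**Definition 3.1.** A family of channels on $X$ is *regular* if it is continuous and its Kraus span depends only on $z$. It is *tame* if it is a finite sum
$$
\Phi=\sum_j\varepsilon^{k_j}u_jA_j,\qquad \sum_j\varepsilon^{k_j}u_j=1,\tag{5}
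$$
where the $k_j\ge0$ are integers, the $u_j$ are strictly positive continuous functions on $X$, and the $A_j$ are regular families of channels.

By (4), a product of tame families is tame.

**Theorem 3.2.** *Let $\Phi$ be an analytic tame family of channels, all of which fix a given pure state $E$. After shrinking $X$, the following hold.*

1. *The restriction of $H_\Phi$ to $\{\varepsilon>0\}$ has a continuous extension to $X$.*
2. *There are $C,\nu\ge0$ such that, for every state $\rho$, every $t\ge1$ and every point with $\varepsilon>0$,*
$$
0\le\operatorname{Tr}(\rho H_\Phi)-\operatorname{Tr}\big(E\,\Phi^t(\rho)\big)\le C\varepsilon^{-\nu}/t .
$$

The essential point is that no value of $y$ is exceptional. This can fail for analytic families that are not tame (Example 6.2). Exceptional values of $z$ do occur (Example 6.3).

### 3.1 Passing from one rare event to the next

We need two intermediate results.

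**Lemma 3.3.** *For a channel $A$, both $\operatorname{rank}(\mathrm{Id}-A)$ and $\mathcal K(P_A)$ depend only on $\mathcal K(A)$.*

**Proposition 3.4.** *Let $A$ be a regular family of channels. Let $\eta=\varepsilon^ku$, with $k\ge1$ an integer and $u$ continuous and strictly positive. After shrinking $X$, the family*
$$
\Gamma=\eta\big(\mathrm{Id}-(1-\eta)A\big)^{-1},\qquad\varepsilon>0,
$$
*extends to a tame family on $X$.*

To see how these are used, write a tame family as $\Phi=(1-\eta)A+\eta B$, where $B$ collects the rare terms of (5). Then $B\Gamma$ is the passage map from one occurrence of $B$ to the next. It is again tame, and
$$
\mathrm{Id}-\Phi=(\mathrm{Id}-B\Gamma)\big(\mathrm{Id}-(1-\eta)A\big).\tag{6}
$$
Hence $\Phi$ and $B\Gamma$ have the same harmonic operators for $\varepsilon>0$. We will show that finitely many such replacements remove the singularity at $\varepsilon=0$.

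### 3.2 Comparison with other perturbation results

For a classical chain with a fixed number of states, small relative changes of the transition probabilities cause small changes of the absorption probabilities, however long absorption takes. This underlies the lower bounds for probabilistic automata in [9, 7]. Aaronson and Drucker [1] showed that quantum automata of fixed size can detect arbitrarily small changes in the bias of a coin, so no unconditional quantum analogue exists. Theorem 3.2 recovers a stability statement for tame families.

General perturbation bounds for channels, such as those of [17], involve a condition number that can diverge as $\varepsilon\to0$. The successive elimination of time scales is a classical idea (see e.g. [6]). What has to be added here is the control of Kraus spans.

## 4. Exit maps from long intervals

A *homogeneous walk* on $\mathbb Z$ is given by two CP maps $\Lambda_+,\Lambda_-$ whose sum is a channel. The map $\Lambda_\pm$ is applied when the walk steps by $\pm1$. As in [3], we associate with a set of paths the sum, over these paths, of the compositions of their transition maps.

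Let $\mathfrak P_\pm$ be the map of first passage from $0$ to $\pm1$. We call the walk *escaping* if both return maps $\mathfrak P_-\Lambda_+$ and $\mathfrak P_+\Lambda_-$ have spectral radius less than one.

Start the walk at $1$ and stop it when it reaches $0$ or $n$. Let $R_n$ and $T_n$ be the maps of exit through $0$ and through $n$. Put $S_n(\rho)=R_n(\rho)\oplus T_n(\rho)$.

To keep track of phases, let $\Omega$ be a finite set of complex numbers of modulus one, and write $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. A pair $(q,\theta)$, with $q\ge1$ an integer and $\theta\in\mathbb T^d$, is *adapted* to $\Omega$ if:

- $1,\theta_1,\dots,\theta_d$ are linearly independent over $\mathbb Q$;
- every $\omega\in\Omega$ satisfies $\omega^q=e^{2\pi i\,l\cdot\theta}$ for some $l\in\mathbb Z^d$.

Adapted pairs exist. Take for $q$ the order of the torsion subgroup of the group generated by $\Omega$, and for $(e^{2\pi i\theta_j})_j$ a basis of the free abelian group of $q$-th powers. We allow $d=0$. By Kronecker's theorem, every point of $\mathbb T^d$ is a cluster point of the sequence $(n\theta)_n$.

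**Theorem 4.1.** *For every escaping walk there is a finite set $\Omega$ with the following property. Let $(q,\theta)$ be adapted to $\Omega$. Then every ball of $\mathbb T^d$ contains a ball $Z$ for which there are $\varepsilon_0,c>0$ and an analytic tame family of channels $S$ on $[0,\varepsilon_0]\times Z$ such that*
$$
S_{qn}=S(1/n,n\theta)+O(e^{-cn})\qquad(n\to\infty,\ n\theta\in Z).\tag{7}
$$

Analyticity comes from an exact formula. Let $\mathfrak N_{j,i}$ be the map associated with all paths from $i$ to $j$ inside $\{1,2,\dots\}$, including the path of length zero when $i=j$.

**Lemma 4.2.** *For an escaping walk, put $\mathfrak N=(\mathrm{Id}-\mathfrak P_-\Lambda_+)^{-1}$. Then*
$$
\mathfrak N_{n,1}=(\mathfrak N\Lambda_+)^{n-1}\mathfrak N,\qquad \mathfrak N_{n,n}=\sum_{k=0}^{n-1}(\mathfrak N\Lambda_+)^k\,\mathfrak N\,\mathfrak P_-^k .
$$
*Moreover $\mathfrak N_{n,n}$ is invertible, $S_n$ is a channel, and*
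$$
T_n=\mathfrak N_{n,n}^{-1}\mathfrak N_{n,1},\qquad R_n=\mathfrak P_--\mathfrak P_-^nT_n .
$$

Tameness comes from the next statement, in which the blocks are those given by (F3) for $\mathfrak P_+$.

**Proposition 4.3.** *Let $q$ be a multiple of the order of the permutation of the blocks. There are CP maps $W_\gamma$ with values in $M_{m_\gamma}(\mathbb C)\otimes\omega_\gamma$, numbers $s_{\gamma,n}\in[0,1]$ and $c>0$ such that*
$$
T_{qn}=\sum_\gamma s_{\gamma,n}\,\mathfrak P_+^{qn}W_\gamma+O(e^{-cn}).
$$

**Remark 4.4.**

1. The formula for $T_n$ in Lemma 4.2 is the relation of [3] between visits and first passages, applied on a half-line. The geometric form of $\mathfrak N_{n,1}$ is familiar from quasi-birth-and-death processes [13].
2. Proposition 4.3 says that, up to exponentially small terms, the length of the interval affects transmission only through unitary rotations and scalar weights.

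## 5. Lower bounds on running times

Our main result is the following.

**Theorem 5.1.** *Let $G$ be a finitely generated group.*

1. *Some 2QCFA recognizes $W_G$ in polynomial expected time if and only if $G$ is virtually abelian.*
2. *Suppose that $G$ contains the discrete Heisenberg group. Then for every 2QCFA recognizing $W_G$ there is $c>0$ such that $\bar\tau(N)\ge e^{cN}$ for all large $N$.*
3. *The same bound holds if $G$ is virtually solvable or linear, and is not virtually abelian.*

We derive it from a criterion that applies to arbitrary languages.

### 5.1 A general criterion

A *pattern* is a family of words indexed by $\mathbf n=(n_1,\dots,n_r)$, of the form
$$
w(\mathbf n)=v_0\,u_1^{n_{i_1}}v_1\cdots u_s^{n_{i_s}}v_s ,
$$
where the $u_j$ are nonempty words and the $v_j$ are words. A variable may occur several times.

A *curve* is an $r$-tuple $\mathbf f$ of integer polynomials with positive leading coefficients, such that $1,f_1,\dots,f_r$ are linearly independent. Two curves $\mathbf f,\mathbf g$ are *asymptotic* if $f_i$ and $g_i$ have the same leading term for each $i$.

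**Theorem 5.2.** *Let $L$ be a language, $w$ a pattern, and $1\le k\le k'$. Suppose that for every $q\ge1$ there are asymptotic curves $\mathbf f,\mathbf g$, with all degrees between $k$ and $k'$, such that*
$$
w(q\mathbf f(m))\in L\quad\text{and}\quad w(q\mathbf g(m))\notin L\qquad\text{for all large }m.
$$
*Then for every 2QCFA recognizing $L$ there is $c>0$ such that $\bar\tau(N)\ge\exp(cN^{k/k'})$ for all large $N$.*

### 5.2 Word problems

*Proof of Theorem 5.1.* We begin with the second statement. There are $\alpha,\beta\in G$ such that $\zeta=\alpha\beta\alpha^{-1}\beta^{-1}$ has infinite order and commutes with $\alpha$ and $\beta$. Represent $\alpha^{\pm1}$ and $\beta^{\pm1}$ by words. The pattern
$$
w(n_1,n_2,n_3)=\alpha^{n_1}\beta^{n_2}\alpha^{-n_1}\beta^{-n_2}\,\beta^{n_3}\alpha^{n_3}\beta^{-n_3}\alpha^{-n_3}
$$
represents $\zeta^{n_1n_2-n_3^2}$. Take
$$
\mathbf f(m)=\big(m^3,\ m(m+1)^2,\ m^2(m+1)\big),\qquad\mathbf g=\mathbf f+(0,0,1).
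$$
These are asymptotic curves, with $f_1f_2=f_3^2$ and $g_1g_2<g_3^2$ for $m\ge1$. Both relations are preserved under multiplication by $q$. Theorem 5.2 therefore applies with $k=k'=3$.

Next we recall the standard reduction to the Heisenberg group (see also [15]). If $G$ is virtually nilpotent but not virtually abelian, it has a non-abelian torsion-free nilpotent subgroup of finite index. In that subgroup, take $\alpha$ in the second centre but not in the centre, and $\beta$ not commuting with $\alpha$. Their commutator is central in the subgroup and has infinite order, so the bound just proved applies.

Words representing distinct elements of the ball of radius $N/2$ are distinguished by $W_G$ within length $N$. By (2), polynomial time thus forces polynomial growth, and $G$ is then virtually nilpotent by Gromov's theorem [10]. By the preceding paragraph it is virtually abelian. The converse is the first implication of (1), proved in [14]. This gives the first statement.

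Finally, a finitely generated virtually solvable or linear group is virtually nilpotent or has exponential growth, by the theorems of Milnor, Wolf and Tits (see [11]). In the latter case (2) gives the exponential bound. ∎

**Remark 5.3.**

1. The automata of [14] need only one qubit, algebraic amplitudes and one-sided error. The classification therefore also holds under any of these restrictions.
2. For the Heisenberg group the exponential bound is optimal. Its word problem is the zero set of a rational weighted automaton, namely $w\mapsto\|M_w-I\|_2^2$ for the usual integer matrices $M_w$. Such languages are recognized in time $e^{O(N)}$ by [21].

### 5.3 The languages of Ambainis and Watrous

**Corollary 5.4.** *A 2QCFA recognizing $L_{\rm balanced}$ or $\{a^ib^j:i\ge j\}$ satisfies $\bar\tau(N)\ge e^{cN}$. A 2QCFA recognizing $L_{\rm square}$ satisfies $\bar\tau(N)\ge e^{c\sqrt N}$. In each case this holds for some $c>0$ and all large $N$.*

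*Proof.* Write $a$ and $b$ for the opening and closing parentheses. The word $a^{n_1}b^{n_2}a^{n_2}b^{n_1}$ is balanced exactly when $n_1\ge n_2$. Apply Theorem 5.2 with $\mathbf f=(m^2+m,m^2)$ and $\mathbf g=(m^2,m^2+m)$. The same curves and the pattern $a^{n_1}b^{n_2}$ treat the second language. For $L_{\rm square}$, use $a^{n_1}b^{n_2}$ with $\mathbf f=(m,qm^2)$ and $\mathbf g=(m,qm^2+1)$. ∎

**Remark 5.5.** Our method does not cover $L_{\rm power}$. There the first block has logarithmic length, so the error in (7) is only polynomially small in the length of the input.

## 6. Examples

**Example 6.1.** For the simple symmetric random walk one has $T_n=1/n$. For the walk that always moves right and applies a unitary $U$, one has $T_n(\rho)=U^{n-1}\rho\,U^{*(n-1)}$. These are the two kinds of dependence on $n$ in Proposition 4.3. The polynomial-time automaton of [2] for $\{a^nb^n\}$ combines them. It does not contradict Theorem 5.2, because $(m,m)$ is not a curve. In particular, linear independence cannot be dropped from the definition of a curve.

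**Example 6.2.** This is a variant of the construction in [1]. A qubit starts in the state $|+\rangle$. At each step, with probability $\varepsilon^2$, we measure it in the basis $|\pm\rangle$ and halt, accepting on the outcome $+$. Otherwise we apply $\operatorname{diag}(1,e^{i\varepsilon})$ with probability $y$ and its inverse with probability $1-y$. The acceptance probability is
$$
\frac12+\frac12\operatorname{Re}\frac{\varepsilon^2}{1-(1-\varepsilon^2)\big(\cos\varepsilon+i(2y-1)\sin\varepsilon\big)} .
$$
As $\varepsilon\to0$, it tends to $5/6$ if $y=1/2$, and to $1/2$ otherwise. Thus Theorem 3.2 fails without tameness.

**Example 6.3.** On the input $a^n$, repeat the following round, built from the subroutines of [2].

1. Prepare a qubit in $|0\rangle$, rotate it by $\pi\sqrt2$ for each letter, and measure it. If the outcome is $1$, reject with probability $1/2$.
2. Run two simple random walks from the first letter. Accept if both reach the right end-marker before the left one.

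Put $r=\frac12\sin^2(\pi n\sqrt2)$. The odds of rejection against acceptance are $(n+1)^2r/(1-r)$, and the expected time is $O(n^3)$. As a function of $\varepsilon=1/n$ and $z=n\sqrt2\bmod1$, the acceptance probability has no limit at $(0,0)$. So the freedom to move $Z$ in Theorem 3.2 is needed.

This singularity can be put to use. If $l$ is the integer nearest to $n\sqrt2$, then
$$
|n\sqrt2-l|=\frac{|2n^2-l^2|}{n\sqrt2+l}.
$$
Along the Pell numbers, which are the $n$ with $|2n^2-l^2|=1$, the odds tend to $\pi^2/16<1$. Along all other $n$, their lower limit is at least $\pi^2/4>1$. After finitely many inputs are handled by the classical control, the automaton recognizes the Pell numbers in unary. This language is infinite and has density zero, so it is not regular.

Whether a 2QCFA can recognize a nonregular unary language was asked in [20]. The answer is thus positive with the amplitudes of [2]. We do not know whether algebraic amplitudes suffice.

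## Appendix A. Proofs for Section 3

We first record a uniform version of Finsler's lemma.

**Lemma A.1.** *Let $M\ge0$ and $M'$ be continuous Hermitian matrix functions on a compact metric space. Let $V$ be a continuous family of subspaces containing their ranges. Suppose that, at every point, $\langle v,M'v\rangle>0$ for all nonzero $v\in V\cap\operatorname{Ker}M$. Then for all small $\delta>0$, the matrix $M+\delta M'$ is everywhere positive semidefinite with range $V$.*

*Proof.* Otherwise there are $\delta_j\to0$, points $x_j\to x$, and unit vectors $v_j\in V(x_j)$ tending to some $v\in V(x)$, such that $\langle v_j,(M+\delta_jM')(x_j)v_j\rangle\le0$. Passing to the limit gives $M(x)v=0$. Since $M\ge0$, we also have $\langle v_j,M'(x_j)v_j\rangle\le0$. Hence $\langle v,M'(x)v\rangle\le0$, a contradiction. ∎

We will repeatedly use the following observation. If the rank of a continuous matrix function on $X$ depends only on $z$, then it is constant after shrinking. It suffices to take a small ball around an interior point of $Z$ where the rank is maximal among interior points. The kernel and the range then vary continuously.

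**Proof of Lemma 3.3.** The claim about the rank follows from (F2).

Let $\mathcal A$ be the unital algebra generated by $\mathcal K(A)$, and let $\kappa$ be the square of the dimension of the Hilbert space. The spans of the products of at most $j$ Kraus operators increase strictly with $j$ until they stabilize. Hence $\sum_{j\le\kappa}J(A^j)$ has range $\mathcal A$.

Let $\tilde A$ be the channel over the Hilbert–Schmidt space whose Kraus operators are the left multiplications by those of $A$. Then $\tilde A(J(\Psi))=J(A\Psi)$, and $\mathcal A$ is an enclosure of $\tilde A$. The matrix $J(P_A)$ is $\tilde A$-invariant and supported in $\mathcal A$.

Any $\tilde A$-invariant state $\sigma$ supported in $\mathcal A$ satisfies $\sigma\le C\sum_{j\le\kappa}J(A^j)$ for some $C$. Applying $P_{\tilde A}$ gives $\sigma\le C(\kappa+1)J(P_A)$. By (F2), applied to the restriction of $\tilde A$ to $\mathcal A$, the range of $J(P_A)$ is therefore the sum of the minimal enclosures contained in $\mathcal A$. These are the minimal left ideals of $\mathcal A$, which depend only on $\mathcal K(A)$. ∎

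**Proof of Proposition 3.4.** Let $\mathcal A(z)$ be the unital algebra generated by $\mathcal K(A)$. Shrink $X$ so that $\eta<1$ and so that $\dim\mathcal A(z)$ and $\operatorname{rank}(\mathrm{Id}-A)$ are constant. Then $\mathcal A(z)$ and $P=P_A$ are continuous, and $P$ is regular by Lemma 3.3.

The map $A-P$ has spectral radius at most one, and $1$ is not among its eigenvalues. Therefore
$$
\Delta=\big(\mathrm{Id}-(1-\eta)(A-P)\big)^{-1}(\mathrm{Id}-P)
$$
is continuous on $X$. For $\varepsilon>0$ one has $\Delta=\sum_{j\ge0}(1-\eta)^j(A^j-P)$, so that $\Gamma=P+\eta\Delta$. At a point with $\varepsilon=0$ one has $\Delta=\lim_{s\uparrow1}\sum_js^j(A^j-P)$. Thus $\Delta$ is everywhere carried by $\mathcal A(z)$, and $\operatorname{Tr}\circ\Delta=0$.

At $\varepsilon=0$, every nonzero $v\in\mathcal A(z)\cap\operatorname{Ker}J(P)$ satisfies
$$
\langle v,J(\Delta)v\rangle\ge\sum_{j\le\kappa}\langle v,J(A^j)v\rangle>0 .
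$$
By Lemma A.1 there is $\delta>0$ such that $Q=P+\delta\Delta$ is a channel with Kraus span $\mathcal A(z)$ on $\{0\}\times Y\times Z$. By compactness this remains true for small $\varepsilon$, so $Q$ is regular after shrinking. Finally,
$$
\Gamma=(1-\eta/\delta)\,P+(\eta/\delta)\,Q,
$$
which is tame as soon as $\varepsilon_0$ is small enough to ensure $\eta<\delta$. ∎

**Proof of Theorem 3.2.** Let $r$ be the maximal rank of $\mathrm{Id}-\Phi$ on the original set $X$. The case $r=0$ is trivial, so assume $r\ge1$. The exterior power $\bigwedge^r(\mathrm{Id}-\Phi)$ is analytic and not identically zero. Hence
$$
\textstyle\bigwedge^r(\mathrm{Id}-\Phi)=\varepsilon^{\nu_0}\,\Theta(\varepsilon,y,z),\tag{8}
$$
where $\Theta$ is analytic and $\Theta(0,\cdot,\cdot)$ is not identically zero. By analyticity, the latter property survives any shrinking.

We construct tame families $\Phi_0=\Phi,\Phi_1,\dots$ which, for $\varepsilon>0$, fix $E$ and satisfy
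$$
\operatorname{Ran}(\mathrm{Id}-\Phi_j)=\operatorname{Ran}(\mathrm{Id}-\Phi).\tag{9}
$$
Given $\Phi_j$, separate the terms of exponent zero in (5) from the others. This gives
$$
\Phi_j=(1-\eta_j)A_j+\eta_jB_j,
$$
with $A_j$ regular, $B_j$ tame, and $\eta_j$ as in Proposition 3.4. If all exponents vanish, take $\eta_j=\varepsilon$ and $B_j=A_j=\Phi_j$. Shrink $X$ so that $\eta_j<1$ and $\operatorname{rank}(\mathrm{Id}-A_j)$ is a constant $r_j$. Since $A_j=\Phi_j$ at $\varepsilon=0$, relation (9) and lower semicontinuity of the rank give $r_j\le r$.

If $r_j=r$, we stop. Otherwise, put $D_j=\mathrm{Id}-(1-\eta_j)A_j$. Apply Proposition 3.4 to $\Gamma_j=\eta_jD_j^{-1}$, and define the tame family $\Phi_{j+1}=B_j\Gamma_j$. By (6),
$$
\mathrm{Id}-\Phi_j=(\mathrm{Id}-\Phi_{j+1})D_j .
$$
For $\varepsilon>0$ the map $D_j$ is invertible, so (9) holds for $j+1$. Since $E$ is an extreme point of the set of states, both $A_j$ and $B_j$ fix it for $\varepsilon>0$. Hence so does $\Phi_{j+1}$.

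The construction terminates. Indeed, $D_j=(\mathrm{Id}-A_j)+\eta_jA_j$ and $r_j<r$, so $\bigwedge^rD_j=O(\varepsilon)$. After $j$ replacements,
$$
\mathrm{Id}-\Phi=(\mathrm{Id}-\Phi_j)D_{j-1}\cdots D_0 .
$$
As $\Phi_j$ is a channel, this gives $\bigwedge^r(\mathrm{Id}-\Phi)=O(\varepsilon^j)$. By (8), $j\le\nu_0$.

Let $\Psi=\Phi_j$ be the last family constructed. The rank of $\mathrm{Id}-\Psi$ equals $r$ at $\varepsilon=0$ and never exceeds $r$. After decreasing $\varepsilon_0$ it is therefore constant on $X$, and $P_\Psi$ is continuous on $X$. The harmonic operators of a channel form the annihilator of the range in (9). By (F4), we have $H_\Phi=P_\Psi^*(E)$ for $\varepsilon>0$. This proves the first statement.

For the second, fix $\varepsilon>0$ and a state $\rho$. The operator $\xi=\rho-P_\Phi(\rho)$ belongs to the range (9). Hence $\xi=(\mathrm{Id}-\Psi)\xi'$, where $\xi'=(\mathrm{Id}-\Psi+P_\Psi)^{-1}\xi$ is uniformly bounded by compactness of $X$. With $D=D_{j-1}\cdots D_0$ we obtain $\xi=(\mathrm{Id}-\Phi)D^{-1}\xi'$. Moreover $\|D^{-1}\|\le\prod_{i<j}\eta_i^{-1}=O(\varepsilon^{-\nu})$ for some $\nu$. Therefore
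$$
\frac1t\sum_{s<t}\Phi^s(\rho)-P_\Phi(\rho)=\frac1t(\mathrm{Id}-\Phi^t)D^{-1}\xi'=O(\varepsilon^{-\nu}/t).
$$
Since $\operatorname{Tr}(E\,\Phi^s(\rho))$ increases with $s$ to $\operatorname{Tr}(\rho H_\Phi)$, the claim follows. ∎

## Appendix B. Proofs for Section 4

In this appendix the constant $c>0$ may decrease from line to line.

**Proof of Lemma 4.2.** A path from $1$ to $1$ in the half-line is a concatenation of excursions to the right, so $\mathfrak N_{1,1}=\mathfrak N$. Cutting a path from $1$ to $n$ at its last visits to $1,\dots,n-1$ gives the formula for $\mathfrak N_{n,1}$. In particular, each site is visited a finite expected number of times before $0$ is reached. The walk thus leaves $\{1,\dots,n-1\}$ almost surely, and $S_n$ is a channel.

A path from $n$ to $n$ with minimum $n-k$ consists of a first passage to $n-k$, followed by a path to $n$ that stays at or above $n-k$. This gives the formula for $\mathfrak N_{n,n}$. Cutting instead at all visits to $n$ gives $\mathfrak N_{n,n}=\sum_{j\ge0}\mathfrak Q^j$, where $\mathfrak Q$ is the map of first return to $n$ inside the half-line. This series converges, so its sum has inverse $\mathrm{Id}-\mathfrak Q$.

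Cutting at the first visit to $n$ gives $\mathfrak N_{n,1}=\mathfrak N_{n,n}T_n$. A first passage from $1$ to $0$ either avoids $n$ or visits it, so $\mathfrak P_-=R_n+\mathfrak P_-^nT_n$. ∎

**Proof of Proposition 4.3.** Write $F=\mathfrak P_+$. Let $\Pi$ be as in (F3), and let $\Pi_\gamma$ be $\Pi$ followed by compression to the block $\gamma$. A first passage from $1$ to $n$ either avoids $0$ or visits it, so $F^{n-1}=T_n+F^nR_n$. Hence
$$
(\mathrm{Id}-\Pi)T_n=(\mathrm{Id}-\Pi)F^{n-1}(\mathrm{Id}-FR_n)=O(e^{-cn}).\tag{10}
$$

Let $F_n$ be the map of first passage from $0$ to $q$ along paths that avoid $-qn$. By homogeneity, $T_{q(n+1)}=F_nT_{qn}$. The map $F^q-F_n$ is CP and tends to zero.

By the choice of $q$, there is a unitary $U_\gamma$ such that $F^q(x\otimes\omega_\gamma)=U_\gamma xU_\gamma^*\otimes\omega_\gamma$. For $x\ge0$, the operator $\Pi F_n(x\otimes\omega_\gamma)$ lies in $\operatorname{Ran}\Pi$, and lies between $0$ and $U_\gamma xU_\gamma^*\otimes\omega_\gamma$. It therefore has the form $\psi(x)\otimes\omega_\gamma$. Both $\psi$ and $x\mapsto U_\gamma xU_\gamma^*-\psi(x)$ are CP. The Choi matrix of a unitary conjugation has rank one, so
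$$
\psi(x)=\beta_{\gamma,n}\,U_\gamma xU_\gamma^*,\qquad\beta_{\gamma,n}\in[0,1],\qquad\beta_{\gamma,n}\to1 .
$$
Together with (10), this gives
$$
\Pi_\gamma T_{q(n+1)}=\beta_{\gamma,n}\,F^q\,\Pi_\gamma T_{qn}+O(e^{-cn}).
$$

Fix $\gamma$ and the current value of $c$. Let $\mathcal U$ be conjugation by $U_\gamma\otimes I$ on the block. The CP maps $W^{(n)}=\mathcal U^{-n}\Pi_\gamma T_{qn}$ satisfy $W^{(n+1)}=\beta_{\gamma,n}W^{(n)}+O(e^{-cn})$. Choose $n_0$ such that $\beta_{\gamma,n}\ge e^{-c/2}$ for $n\ge n_0$, and put $s_{\gamma,n}=\prod_{n_0\le j<n}\beta_{\gamma,j}$. Then
$$
\frac{W^{(n+1)}}{s_{\gamma,n+1}}-\frac{W^{(n)}}{s_{\gamma,n}}=O(e^{-cn/2}).
$$
So $W^{(n)}/s_{\gamma,n}$ converges exponentially fast to a CP map $W_\gamma$, and
$$
\Pi_\gamma T_{qn}=s_{\gamma,n}F^{qn}W_\gamma+O(e^{-cn/2}).
$$
Summing over $\gamma$ and using (10) concludes the proof. ∎

**Proof of Theorem 4.1.**

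*Choice of $\Omega$.* By Lemma 4.2, the Jordan normal form and Cramer's rule, each entry of $S_n$ is, for large $n$, a quotient of two exponential polynomials $\sum_\lambda p_\lambda(n)\lambda^n$. The denominator is $\det\mathfrak N_{n,n}\ne0$. Let $\Omega$ consist of:

- the numbers $\lambda/|\lambda|$, for all nonzero $\lambda$ occurring in these exponential polynomials;
- the eigenvalues of $\mathfrak P_+$ of modulus one;
- the number $e^{2\pi i/\ell}$, where $\ell$ is the order of the permutation in Proposition 4.3.

Let $(q,\theta)$ be adapted to $\Omega$. By rational independence, $\ell$ divides $q$.

*Analytic approximation.* Each $\lambda^{qn}$ equals $|\lambda|^{qn}$ times a character of $\mathbb T^d$ evaluated at $n\theta$. Group the terms by modulus. Each of our exponential polynomials, evaluated at $qn$, is then either identically zero or of the form
$$
\mu^nn^j\big(g(1/n,n\theta)+O(e^{-cn})\big).
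$$
Here $\mu>0$, and $g(\varepsilon,z)$ is a polynomial in $\varepsilon$ whose coefficients are trigonometric polynomials in $z$, with $g(0,\cdot)\not\equiv0$. Choose $Z$ inside the given ball, and choose $\varepsilon_0$, so that none of these finitely many functions $g$ vanishes on $[0,\varepsilon_0]\times Z$.

For large $n$ with $n\theta\in Z$, each entry of $S_{qn}$ is then zero or of the form $\mu^nn^{-j}\big(h(1/n,n\theta)+O(e^{-cn})\big)$, with $j\in\mathbb Z$ and $h$ analytic without zeros. The entries are bounded, so either $\mu<1$, or $\mu=1$ and $j\ge0$. Replace the entry by $0$ in the first case and by $\varepsilon^jh$ in the second. This defines an analytic family $S=R\oplus T$ satisfying (7).

We will use the following identity principle: *an analytic function $g$ such that $g(1/n,n\theta)=O(e^{-cn})$ for $n\theta\in Z$ is zero.* Otherwise $g=\varepsilon^jg_1$ with $g_1(0,z_0)\neq0$ at some interior point $z_0$, and a subsequence with $n\theta\to z_0$ gives a contradiction. In particular, $S$ preserves the trace and Hermiticity.

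*Reflection.* The maps $R_n$ increase to $\mathfrak P_-$ in the CP order, so they are carried by $\mathcal K(\mathfrak P_-)$. By the identity principle, $R(\varepsilon,z)$ is carried by $\mathcal K(\mathfrak P_-)$. By (7), $R(0,z)=\mathfrak P_-$.

*Transmission.* In Proposition 4.3, discard the indices with $W_\gamma=0$. The map $\mathfrak P_+$ is diagonalizable on $\operatorname{Ran}\Pi$. By the choice of $\Omega$, we thus have $\mathfrak P_+^{qn}W_\gamma=V_\gamma(n\theta)$ for a trigonometric polynomial $V_\gamma$. Its values are CP by density. Put
$$
s_\gamma(\varepsilon,z)=\frac{\operatorname{Tr}\big(\Pi_\gamma T(\varepsilon,z)(I)\big)}{\operatorname{Tr}W_\gamma(I)} .
$$
This function is real and analytic. Since $\mathfrak P_+^q$ preserves the trace on each block, $s_{\gamma,n}=s_\gamma(1/n,n\theta)+O(e^{-cn})$ for $n\theta\in Z$. The identity principle gives $T=\sum_\gamma s_\gamma V_\gamma$.

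Discard the indices with $s_\gamma\equiv0$. After shrinking, $s_\gamma=\varepsilon^{k_\gamma}u_\gamma$ with $u_\gamma$ analytic and without zeros. Since $s_{\gamma,n}\ge0$, the function $u_\gamma$ is positive. Thus
$$
T(\varepsilon,z)=\sum_\gamma\varepsilon^{k_\gamma}u_\gamma(\varepsilon,z)V_\gamma(z),\qquad u_\gamma>0.\tag{11}
$$

*Tameness.* The maps $V_\gamma$ need not preserve the trace, so it remains to regroup the terms into channels. Choose an integer $K\ge1$ at least as large as every $k_\gamma$. For $0\le k\le K$, put
$$
\mathcal V_k(z)=\mathcal K(\mathfrak P_-)\oplus\sum_{k_\gamma\le k}\mathcal K(V_\gamma(z)).
$$
Shrink so that these spaces have constant dimensions, and hence vary continuously. Write the Taylor expansion
$$
S(\varepsilon,z)=\sum_{k<K}\varepsilon^k\Theta_k(z)+\varepsilon^K\Theta_K(\varepsilon,z).
$$
By the description of $R$ and by (11), $\Theta_0$ is a channel with Kraus span $\mathcal V_0$. For $k\ge1$, the map $\Theta_k$ is carried by $\mathcal V_k$ and satisfies $\operatorname{Tr}\circ\Theta_k=0$. If $v\in\mathcal V_k$ is nonzero and orthogonal to $\mathcal V_{k-1}$, then at $\varepsilon=0$
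$$
\langle v,J(\Theta_k)v\rangle=\sum_{k_\gamma=k}u_\gamma(0,z)\,\langle v,J(0\oplus V_\gamma(z))v\rangle>0 .
$$

Set $A_0=\Theta_0$. Applying Lemma A.1 successively, we find $\delta_1,\dots,\delta_K>0$ such that $A_k=A_{k-1}+\delta_k\Theta_k$ is a channel with Kraus span $\mathcal V_k(z)$. For $k=K$ this holds first at $\varepsilon=0$, and then for small $\varepsilon$ by compactness. The families $A_k$ are thus regular. With $\delta_0=1$,
$$
S=\sum_{k<K}\varepsilon^k\Big(\frac1{\delta_k}-\frac{\varepsilon}{\delta_{k+1}}\Big)A_k+\frac{\varepsilon^K}{\delta_K}A_K .
$$
For small $\varepsilon_0$, this has the form (5). ∎

## Appendix C. Proof for Section 5

**Proof of Theorem 5.2.** Modify the automaton so that, once it has reached its decision, it moves to the left end-marker before halting. This preserves $p(w)$ and adds $O(|w|+1)$ to $\tau(w)$, which does not affect the conclusion. Let $\rho_\dagger$ be a state on $\mathfrak h$ in which the automaton has decided to reject and is moving left. Put $\kappa=(\dim\mathfrak h)^2$.

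*Each periodic factor gives an escaping walk.* Let $u$ be one of the words $u_j$. On a two-sided infinite tape filled with copies of $u^\kappa$, mark the first cell of each copy. Starting on a mark, run the automaton until it reaches one of the two neighbouring marks. This defines CP maps $\Lambda^0_\pm$. Their sum may lose trace, because the head may never reach another mark. We restore the trace by setting
$$
\Lambda_+=\Lambda_+^0,\qquad\Lambda_-(\rho)=\Lambda_-^0(\rho)+\operatorname{Tr}\big(\rho-\Lambda_+^0(\rho)-\Lambda_-^0(\rho)\big)\rho_\dagger .
$$

Let $\varphi_\pm$ be the map of first passage of the automaton from the first cell of a copy of $u$ to the cell at displacement $\pm|u|$. The first passage maps of $\Lambda^0$ are $\varphi_\pm^\kappa$. Since $\varphi_\pm$ acts on a space of dimension $\kappa$, we have $\operatorname{Ker}\varphi_\pm^{2\kappa}=\operatorname{Ker}\varphi_\pm^\kappa$.

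Suppose that the trace non-increasing map $\mathfrak P_-\Lambda_+$ has spectral radius one. By (F1) it fixes a state $\sigma$. Started at $0$ in $\sigma$, the walk almost surely performs infinitely many consecutive excursions to the right. It therefore never visits $-1$. It also never uses the added term, after which it would move left forever. Hence
$$
\varphi_-^\kappa(\sigma)=0,\qquad\sigma=\varphi_-^\kappa\Lambda_+^0(\sigma).
$$
So $\Lambda_+^0(\sigma)\in\operatorname{Ker}\varphi_-^{2\kappa}=\operatorname{Ker}\varphi_-^\kappa$, which gives $\sigma=0$, a contradiction. For $\mathfrak P_+\Lambda_-$, infinitely many returns to $0$ again exclude the added term, and the same argument applies with the signs exchanged. The walk is escaping, and so is its mirror image.

*Reduction to a channel of fixed size.* Consider the input $w(\kappa\mathbf n)$, with all $n_i\ge3$. Its $j$-th periodic factor consists of $n=n_{i_j}$ copies of $u_j^\kappa$. Mark the first cell of each copy and the cell following the last copy, and number these marks $0,\dots,n$. Call the marks $0$ and $n$ *ports*, and the marks $1$ and $n-1$ *entries*. The left end-marker is also marked and counts as a port. Coinciding ports are identified.

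Take one copy of $\mathfrak h$ for each port and each entry, together with two one-dimensional absorbing sites for acceptance and rejection. On the direct sum, define a channel $\Phi_{\mathbf n}$ that measures the site and then acts as follows.

- From a port, run the automaton until it halts or reaches another marked cell. If neither happens, go to the rejecting site. This map does not depend on $\mathbf n$.
- From an entry, apply the exit channel $S_n$ of the walk of that factor, or of its mirror image. This leads to one of the two ports of the factor.

Let $E$ be the accepting state and $\rho_0$ the initial state. If $\tau=\tau(w(\kappa\mathbf n))$ is finite, all the added transitions have probability zero. The iterates of $\Phi_{\mathbf n}$ then describe the automaton at successive stopping times. Each iteration before halting takes at least one step, so Markov's inequality gives
$$
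0\le p(w(\kappa\mathbf n))-\operatorname{Tr}\big(E\,\Phi_{\mathbf n}^t(\rho_0)\big)\le\tau/t .\tag{12}
$$

*Approximation by a tame family.* Choose $(q_0,\theta)$ adapted to the union of the sets $\Omega$ of these $2s$ walks. Applying Theorem 4.1 to each walk in turn, we find one ball $Z_1\subset\mathbb T^d$ on which all the approximations (7) hold.

Put $q=\kappa q_0$, and take the curves $\mathbf f,\mathbf g$ given by the hypothesis. Write the common leading term of $f_i$ and $g_i$ as $m^{k_i}/y_i^0$. Let $Y$ be a ball centred at $y^0$ inside $(0,\infty)^r$, and let $Z$ be a ball inside $Z_1^r$.

In the definition of $\Phi_{\mathbf n}$, replace each exit channel of a factor with variable $n_i$ by the corresponding $S(y_i\varepsilon^{k_i},z_i)$. For small $\varepsilon_0$ this defines an analytic family $\Phi(\varepsilon,y,z)$ of channels fixing $E$. At each site the transition has the form (5). Choosing one term at each site independently, and multiplying the weights, expresses $\Phi$ itself in the form (5). So $\Phi$ is tame.

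Shrink $X$ as in Theorem 3.2, and let $h$ be the continuous extension of $\operatorname{Tr}(\rho_0H_\Phi)$. Put
$$
x_m=\Big(\frac1m,\ \big(m^{k_i}/f_i(m)\big)_i,\ \big(f_i(m)\theta\big)_i\Big).
$$
At this point $y_i\varepsilon^{k_i}=1/f_i(m)$, and the second component tends to $y^0$ as $m\to\infty$. By (7) there is $c>0$ such that, whenever $m$ is large and the third component lies in $Z$,
$$
\|\Phi_{q_0\mathbf f(m)}-\Phi(x_m)\|=O(e^{-3cm^k}).
$$
The $t$-th powers of two channels differ by at most $t$ times their distance. Combining this with (12) and the second part of Theorem 3.2, we get
$$
\big|p(w(q\mathbf f(m)))-h(x_m)\big|\le\frac{\tau(w(q\mathbf f(m)))+Cm^\nu}{t}+O\big(te^{-3cm^k}\big).\tag{13}
$$
Take $t=\lceil e^{2cm^k}\rceil$. If $\tau(w(q\mathbf f(m)))\le e^{cm^k}$, the right-hand side is $o(1)$. After decreasing $c$ if necessary, the same holds for $\mathbf g$, with the same function $h$ and the same point $y^0$.

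*Equidistribution.* Let $l_1,\dots,l_r\in\mathbb Z^d$ be not all zero. Since $1,f_1,\dots,f_r$ are linearly independent, the vector polynomial $\sum_if_i(m)\,l_i$ is not constant. The real polynomial $\sum_if_i(m)\,l_i\cdot\theta$ therefore has an irrational coefficient of positive degree. By Weyl's theorem on polynomials and Weyl's criterion [12], the sequence $(f_i(m)\theta)_i$ is equidistributed in $(\mathbb T^d)^r$. The same is true for $\mathbf g$.

*Conclusion.* Let $\delta_0$ be the margin in the definition of recognition, and let $z^0$ be the centre of $Z$. Choose a ball $Z'\subset Z$ around $z^0$ on which
$$
|h(0,y^0,z)-h(0,y^0,z^0)|\le\delta_0/2 .
$$
By equidistribution, for every large $M$ there are $m,m'\in[M,2M]$ such that $(f_i(m)\theta)_i$ and $(g_i(m')\theta)_i$ both lie in $Z'$.

Suppose that the expected time were at most $e^{cM^k}$ on both $w(q\mathbf f(m))$ and $w(q\mathbf g(m'))$. By (13) and the uniform continuity of $h$, their acceptance probabilities would differ by at most $\delta_0+o(1)$. But the first word is in $L$ and the second is not, so they differ by at least $2\delta_0$.

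Hence, for every large $M$, the expected time exceeds $e^{cM^k}$ on a word of length $O(M^{k'})$. Since $\bar\tau$ is nondecreasing, there is $c'>0$ such that $\bar\tau(N)\ge\exp(c'N^{k/k'})$ for all large $N$. ∎
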